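\documentclass{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Lipschitz estimates in quasi-Banach Schatten ideals via Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
McDonald and Sukochev showed by wavelet methods that, for $0<p\leq 1$, every Lipschitz function in the homogeneous Besov class $\dot{B}^{1/p}_{p/(1-p),p}(\mathbb{R})$ is operator Lipschitz in the Schatten ideal $\mathcal{L}_p$. We give a short, self-contained proof of their theorem, with an explicit constant. Expanding Duhamel's formula in a Fourier series expresses $g(A)-g(B)$, for a band-limited function $g$, as a series whose coefficients are the values of $g$ at the integers. H\"older's inequality for sequences bounds this series in $\mathcal{L}_p$, and the theorem follows by summing over Littlewood-Paley components.
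\end{abstract}

\section{Introduction}
Throughout, $H$ is a complex Hilbert space and $\mathcal{B}_{\mathrm{sa}}(H)$ is the set of bounded self-adjoint operators on it. We write $\|\cdot\|_p$ for the quasi-norm of the Schatten ideal $\mathcal{L}_p$ and $\|\cdot\|_\infty$ for the operator norm. One calls $f:\mathbb{R}\to\mathbb{C}$ \emph{$\mathcal{L}_p$-operator Lipschitz} when, for some constant $C$,
\[
    \|f(A)-f(B)\|_p\leq C\|A-B\|_p,\quad A,B\in\mathcal{B}_{\mathrm{sa}}(H),\; A-B\in\mathcal{L}_p.
\]
For $1<p<\infty$, Potapov and Sukochev \cite{PS} proved that every Lipschitz function has this property. Farforovskaya \cite{Far} had shown that this is false for $p=1$, where Peller \cite{Peller1990} found that membership of $\dot{B}^1_{\infty,1}(\mathbb{R})$ is a sufficient additional condition.

For $0<p<1$ the ideal $\mathcal{L}_p$ is not locally convex, and the quasi-norm of an integral cannot be bounded by the integral of the quasi-norm. Peller \cite{Peller1987} treated functions of unitary operators in this range. On the line, McDonald and Sukochev \cite{MS} showed that no non-constant periodic function is $\mathcal{L}_p$-operator Lipschitz, a result recently strengthened in \cite{MSZ}. The main theorem of \cite{MS} is a sufficient condition which involves the exponent
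\[
    p^\sharp:=\frac{p}{1-p}\quad (0<p<1),\qquad 1^\sharp:=\infty.
\]
Our purpose is to give a simple proof of that theorem, in the following form.

\begin{theorem}\label{main}
    Suppose that $0<p\leq 1$ and that $f\in\dot{B}^{1/p}_{p^\sharp,p}(\mathbb{R})$ is Lipschitz. If $A,B\in\mathcal{B}_{\mathrm{sa}}(H)$ and $A-B\in\mathcal{L}_p$, then $f(A)-f(B)\in\mathcal{L}_p$ and
    \[
        \|f(A)-f(B)\|_p^p\leq \Big(\|f'\|_{L_\infty}^p+5\|f\|_{\dot{B}^{1/p}_{p^\sharp,p}}^p\Big)\|A-B\|_p^p.
    \]
    In particular, with $C_p=6^{1/p}$,
    \[
        \|f(A)-f(B)\|_p\leq C_p\Big(\|f'\|_{L_\infty}+\|f\|_{\dot{B}^{1/p}_{p^\sharp,p}}\Big)\|A-B\|_p.
    \]
\end{theorem}

The proof in \cite{MS} uses smooth compactly supported wavelets and the wavelet characterisation of Besov spaces. The problem is translated into one about Schur multipliers, and the multiplier at each scale is split into parts near to and far from the diagonal. These parts are controlled by a Cayley transform, block diagonal and Toeplitz estimates, and the complete boundedness of Schur multipliers of $\mathcal{L}_p$. The higher order extension of Caspers and Huisman \cite{CH} is also based on wavelets.

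None of these tools is needed here. We work with the Littlewood-Paley decomposition that defines the Besov space, as Peller did for $p=1$. McDonald and Sukochev point to the periodic counterexamples as the obstacle to this approach. The obstacle disappears if each component is measured in $L_{p^\sharp}$, as the next theorem shows.

\begin{theorem}\label{bandlimited}
    Suppose that $0<p\leq 1$ and that $g\in L_{p^\sharp}(\mathbb{R})$ is bounded and continuous, with Fourier transform supported in $[-2,2]$. If $A,B\in\mathcal{B}_{\mathrm{sa}}(H)$ and $A-B\in\mathcal{L}_p$, then
    \[
        \|g(A)-g(B)\|_p^p\leq 5\|g\|_{L_{p^\sharp}}^p\|A-B\|_p^p.
    \]
\end{theorem}

A version of this inequality is obtained in \cite[Section 4.3]{MS} as a consequence of the main theorem. We prove it directly from the identity
\[
    g(A)-g(B)=i\sum_{k\in\mathbb{Z}}g(k)\Big(u(A-k)(A-B)u(B-k)-u(k-A)(A-B)u(k-B)\Big),
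\]
where $u$ is an explicit function, independent of $g$, for which $\sum_k|u(x-k)|^2$ is constant. When $A-B$ has rank one, the right hand side is a sum of rank one operators. The norm of each is a product of three factors, which as sequences in $k$ lie in $\ell_{p^\sharp}$, $\ell_2$ and $\ell_2$. The exponent $p^\sharp$ is then explained by the relation
\begin{equation}\label{exponents}
    \frac1p=\frac1{p^\sharp}+\frac12+\frac12.
\end{equation}

The argument draws on several earlier ideas. Its model is Peller's $\mathcal{L}_p$ estimate for the Hankel matrix of a polynomial (\cite{Peller1983}, \cite[Chapter 6, Section 3]{PellerBook}), in which the matrix is written as a sum of rank one matrices weighted by samples of the symbol, and the sampling grid is then averaged out. Sampling expansions of divided differences with square-summable factors were used by Aleksandrov, Peller, Potapov and Sukochev \cite[Section 5]{APPS} for estimates in Banach ideals. In their expansion $g$ enters one of the two square-summable factors, whereas above it appears only through scalar coefficients. Finally, the reduction to rank one and the use of H\"older's inequality in Lemma \ref{holder} are in the spirit of Aleksandrov and Peller's sufficient conditions for Schur multipliers of $\mathcal{L}_p$ \cite{AP2002,AP2020}.

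\section{Preliminaries}
\subsection{Operator ideals}
For $\xi,\eta\in H$, let $\xi\otimes\eta$ be the operator $\zeta\mapsto\langle\zeta,\eta\rangle\xi$, so that $\|\xi\otimes\eta\|_p=\|\xi\|\|\eta\|$. Every $V\in\mathcal{L}_p$ has a Schmidt decomposition
\begin{equation}\label{schmidt}
    V=\sum_n\mu_n\,\xi_n\otimes\eta_n,\qquad \sum_n\mu_n^p=\|V\|_p^p,
\end{equation}
where the $\mu_n$ are the singular values of $V$ and the $\xi_n,\eta_n$ are unit vectors.

For $0<p\leq1$ the space $\mathcal{L}_p$ is complete and $\|\cdot\|_p^p$ is subadditive (\cite{McCarthy}, \cite[Appendix 1]{PellerBook}). Thus if $\sum_n\|X_n\|_p^p<\infty$, then $\sum_nX_n$ converges in $\mathcal{L}_p$, and hence in the operator norm to the same limit, and
\begin{equation}\label{triangle}
    \Big\|\sum_nX_n\Big\|_p^p\leq\sum_n\|X_n\|_p^p.
\end{equation}

\subsection{Besov spaces}
Our convention for the Fourier transform is $\widehat g(\tau)=\int_{\mathbb{R}}g(t)e^{-it\tau}\,dt$, extended as usual to tempered distributions. Fix any smooth function $\Phi$ supported in $\{\frac12\leq|\tau|\leq2\}$ with $\sum_{j\in\mathbb{Z}}\Phi(2^{-j}\tau)=1$ for $\tau\neq0$; the function chosen in \cite{MS} is one example. Define $\Delta_jf$ by $\widehat{\Delta_jf}=\Phi(2^{-j}\cdot)\widehat f$. The class $\dot{B}^{1/p}_{p^\sharp,p}(\mathbb{R})$ consists of those $f$ for which
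\[
    \|f\|_{\dot{B}^{1/p}_{p^\sharp,p}}^p:=\sum_{j\in\mathbb{Z}}2^j\|\Delta_jf\|_{L_{p^\sharp}}^p<\infty.
\]
We use nothing about Besov spaces beyond this definition.

If $f$ is Lipschitz, then each $\Delta_jf$ is smooth and bounded. Indeed, $\Delta_jf=\Psi_j*f$ for a Schwartz function $\Psi_j$ with integral zero, so
\[
    |\Delta_jf(t)|=\Big|\int_{\mathbb{R}}\Psi_j(s)\big(f(t-s)-f(t)\big)\,ds\Big|\leq\|f'\|_{L_\infty}\int_{\mathbb{R}}|s\Psi_j(s)|\,ds.
\]

\section{Lipschitz estimates}
\subsection{A sampling formula}
Set $a:=2\pi/3$, so that $a>2$ and $3a=2\pi$. Let $\chi$ be the indicator function of $[0,a]$, and let
\[
    u(x):=\frac1{\sqrt{2\pi}}\int_0^ae^{isx}\,ds,\quad x\in\mathbb{R}.
\]
Parseval's identity for the function $s\mapsto\chi(s)e^{isx}$ on $[0,2\pi]$ reads
\begin{equation}\label{parseval}
    \sum_{k\in\mathbb{Z}}|u(x-k)|^2=a,\quad x\in\mathbb{R}.
\end{equation}
For $A,B\in\mathcal{B}_{\mathrm{sa}}(H)$ and $k\in\mathbb{Z}$, write $V:=A-B$ and
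\[
    S_k(A,B):=u(A-k)\,V\,u(B-k),\qquad T_k:=iS_k(A,B)+iS_{-k}(-A,-B).
\]
Since $u(x)=O(|x|^{-1})$ and $A$ and $B$ are bounded, both $\|S_k(A,B)\|_\infty$ and $\|T_k\|_\infty$ are $O(k^{-2})$ as $|k|\to\infty$. The series in the next lemma and its proof therefore converge absolutely in the operator norm.

\begin{lemma}\label{sampling}
    If $g$ is bounded and continuous and $\widehat g$ is supported in $[-2,2]$, then
    \begin{equation}\label{sampling_formula}
        g(A)-g(B)=\sum_{k\in\mathbb{Z}}g(k)T_k.
    \end{equation}
\end{lemma}
\begin{proof}
    We begin with exponential functions. The convolution
    \[
        K(\tau):=\int_{\mathbb{R}}\chi(s)\chi(\tau-s)\,e^{isA}Ve^{i(\tau-s)B}\,ds
    \]
    is norm continuous and vanishes outside $(0,2a)$. For $0\leq\tau\leq a$ we have Duhamel's formula
    \[
        iK(\tau)=\int_0^\tau\frac{d}{ds}\big(e^{isA}e^{i(\tau-s)B}\big)\,ds=e^{i\tau A}-e^{i\tau B}.
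    \]
    On the interval $[-a,2a]$, which has length $2\pi$, the Fourier coefficients of $K$ are
    \[
        \frac1{2\pi}\int_{-a}^{2a}K(\tau)e^{-ik\tau}\,d\tau=\frac1{2\pi}\int_0^a\int_0^ae^{is(A-k)}Ve^{ir(B-k)}\,dr\,ds=S_k(A,B).
    \]
    They are absolutely summable, so $K$ equals its Fourier series on that interval. In particular,
    \[
        i\sum_{k\in\mathbb{Z}}e^{ik\tau}S_k(A,B)=
        \begin{cases}
            e^{i\tau A}-e^{i\tau B},&0\leq\tau\leq a,\\
            0,&-a\leq\tau\leq0.
        \end{cases}
    \]
    Adding to this the same identity with $(A,B,\tau)$ replaced by $(-A,-B,-\tau)$ gives
    \begin{equation}\label{exponentials}
        e^{i\tau A}-e^{i\tau B}=\sum_{k\in\mathbb{Z}}e^{ik\tau}T_k,\quad|\tau|\leq a.
    \end{equation}

    Integrating \eqref{exponentials} against $(2\pi)^{-1}\widehat g(\tau)\,d\tau$ proves \eqref{sampling_formula} for every continuous integrable $g$ whose Fourier transform is supported in $[-a,a]$. For $g$ as in the statement, take a Schwartz function $\omega$ with $\omega(0)=1$ and $\widehat\omega$ supported in $[-1,1]$. The case just proved applies to $g_\varepsilon(t):=g(t)\omega(\varepsilon t)$ when $0<\varepsilon<a-2$. As $\varepsilon\to0$, we have $g_\varepsilon\to g$ boundedly and uniformly on compact sets. Since $\sum_k\|T_k\|_\infty<\infty$, we may pass to the limit on both sides of \eqref{sampling_formula}.
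\end{proof}

\subsection{Band-limited functions}
From now on $0<p\leq1$ and $V=A-B\in\mathcal{L}_p$.

\begin{lemma}\label{holder}
    For every sequence $c\in\ell_{p^\sharp}(\mathbb{Z})$,
    \[
        \sum_{k\in\mathbb{Z}}\|c_kS_k(A,B)\|_p^p\leq a^p\|c\|_{\ell_{p^\sharp}}^p\|V\|_p^p.
    \]
\end{lemma}
\begin{proof}
    By \eqref{parseval} and the spectral theorem, for all unit vectors $\xi,\eta\in H$,
    \[
        \sum_k\|u(A-k)\xi\|^2=\sum_k\|u(B-k)^*\eta\|^2=a.
    \]
    With $V$ decomposed as in \eqref{schmidt}, we have $S_k(A,B)=\sum_n\mu_n\,\big(u(A-k)\xi_n\big)\otimes\big(u(B-k)^*\eta_n\big)$. Apply \eqref{triangle}, and then H\"older's inequality in $k$ with the exponents \eqref{exponents}:
    \[
        \sum_k\|c_kS_k(A,B)\|_p^p\leq\sum_n\mu_n^p\sum_k|c_k|^p\|u(A-k)\xi_n\|^p\|u(B-k)^*\eta_n\|^p\leq a^p\|c\|_{\ell_{p^\sharp}}^p\sum_n\mu_n^p.\qedhere
    \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{bandlimited}]
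    There is a $\theta\in[0,1]$ such that $\|\{g(k+\theta)\}_{k\in\mathbb{Z}}\|_{\ell_{p^\sharp}}\leq\|g\|_{L_{p^\sharp}}$. For $p=1$ any $\theta$ will do, and for $p<1$ this follows from
    \[
        \int_0^1\sum_{k\in\mathbb{Z}}|g(k+\theta)|^{p^\sharp}\,d\theta=\|g\|_{L_{p^\sharp}}^{p^\sharp}.
    \]
    Replacing $g,A,B$ by $g(\cdot+\theta),A-\theta,B-\theta$ changes neither the hypotheses nor the conclusion, so we may assume that $\theta=0$. By Lemma \ref{sampling}, \eqref{triangle}, and Lemma \ref{holder} applied to the pairs $(A,B)$ and $(-A,-B)$,
    \[
        \|g(A)-g(B)\|_p^p\leq\sum_k\|g(k)S_k(A,B)\|_p^p+\sum_k\|g(-k)S_k(-A,-B)\|_p^p\leq2a^p\|g\|_{L_{p^\sharp}}^p\|V\|_p^p.
    \]
    Finally, $2a^p\leq2a<5$.
\end{proof}

\subsection{Sufficiency of the Besov condition}
It remains to sum over the dyadic scales. As in \cite[Section 4.1]{MS}, the components determine $f$ only up to an affine function, whose slope has to be controlled.

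\begin{proof}[Proof of Theorem \ref{main}]
    Write $f_j:=\Delta_jf$. The function $g(t):=f_j(2^{-j}t)$ satisfies the hypotheses of Theorem \ref{bandlimited}, and $\|g\|_{L_{p^\sharp}}=2^{j(\frac1p-1)}\|f_j\|_{L_{p^\sharp}}$. Applying that theorem to $2^jA$ and $2^jB$ yields
    \begin{equation}\label{block}
        \|f_j(A)-f_j(B)\|_p\leq M_j\|A-B\|_p,\qquad M_j:=5^{1/p}\,2^{j/p}\|f_j\|_{L_{p^\sharp}}.
    \end{equation}
    By the definition of the Besov seminorm, $\sum_jM_j^p=5\|f\|_{\dot{B}^{1/p}_{p^\sharp,p}}^p$. Since $p\leq1$, also $\sum_jM_j<\infty$.

    The case $H=\mathbb{C}$ of \eqref{block} says that $\|f_j'\|_{L_\infty}\leq M_j$, so $\sum_jf_j'$ converges uniformly. Because $\sum_j\Phi(2^{-j}\tau)=1$ for $\tau\neq0$, the Fourier transform of the bounded function $f'-\sum_jf_j'$ is supported in $\{0\}$. This function is therefore almost everywhere equal to a bounded polynomial, that is, to a constant $c$. Integrating,
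    \begin{equation}\label{realisation}
        f(t)=f(0)+ct+\sum_{j\in\mathbb{Z}}\big(f_j(t)-f_j(0)\big),
    \end{equation}
    uniformly on compact sets. Each quotient $(f_j(t)-f_j(0))/t$ has modulus at most $M_j$, and tends to zero as $t\to\infty$ because $f_j$ is bounded. By dominated convergence $c=\lim_{t\to\infty}f(t)/t$, and so $|c|\leq\|f'\|_{L_\infty}$.

    As $A$ and $B$ are bounded, \eqref{realisation} gives the norm convergent expansion
    \[
        f(A)-f(B)=c(A-B)+\sum_{j\in\mathbb{Z}}\big(f_j(A)-f_j(B)\big).
    \]
    By \eqref{triangle} and \eqref{block}, this operator belongs to $\mathcal{L}_p$ and
    \[
        \|f(A)-f(B)\|_p^p\leq\Big(|c|^p+\sum_{j\in\mathbb{Z}}M_j^p\Big)\|A-B\|_p^p\leq\Big(\|f'\|_{L_\infty}^p+5\|f\|_{\dot{B}^{1/p}_{p^\sharp,p}}^p\Big)\|A-B\|_p^p.\qedhere
    \]
\end{proof}

\begin{remark}
    Let $X$ be a bounded operator with $AX-XB\in\mathcal{L}_p$. If we take $V:=AX-XB$, then Duhamel's formula becomes $iK(\tau)=e^{i\tau A}X-Xe^{i\tau B}$, and the rest of the proof is unaffected. Hence Theorem \ref{main} holds, with the same constants, for $f(A)X-Xf(B)$ and $AX-XB$ in place of $f(A)-f(B)$ and $A-B$.
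\end{remark}

\end{document}
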